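\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\let\scr=\mathcal
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\fet}{\mathrm{f\acute et}}
\newcommand{\id}{\mathrm{id}}
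\newcommand{\wequi}{\simeq}
\newcommand{\sslash}{/\mkern-6mu/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{Finite \'etale transfers invert representation spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann proved that the stable motivic homotopy category of a tame Deligne--Mumford stack is obtained from motivic spaces with finite \'etale transfers by inverting the Tate sphere alone, provided that the stack is locally a quotient by a constant group or that a conjectural Adams isomorphism holds.
We give a short proof which needs neither proviso.
It uses no Adams isomorphism, tom Dieck splitting or $t$-structure.
Instead we invert the representation spheres directly: norms reduce the problem to simple groups, where it is solved by the Kummer cover of $\Gm$ or by an idempotent in the Burnside ring.
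\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The motivic Guillou--May theorem}
Let $\scr S$ be a stack.
Write $\Spc^\fet(\scr S)$ for the $\infty$-category of motivic spaces with finite \'etale transfers over $\scr S$, and $\SH(\scr S)$ for the genuine stable motivic homotopy category of \cite{hoyois,KR}.
For a vector bundle $V$ we put $T^V = V/(V \setminus 0)$, and $T = T^{\scr O}$.
The construction of $\SH$ inverts all the $T^V$.
In the presence of transfers it is enough to invert $T$.

\begin{theorem}[see Theorem \ref{thm:main}] \label{thm:intro}
Let $\scr S$ be a tame DM-stack, or the quotient $X \sslash G$ of a qcqs scheme by a finite group of order invertible on $X$.
There is a canonical symmetric monoidal equivalence \[ \Spc^\fet(\scr S)[T^{-1}] \wequi \SH(\scr S). \]
\end{theorem}

This is the motivic counterpart of the description of genuine $G$-spectra as spectral Mackey functors \cite{GM}.
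It is due to Bachmann \cite[Theorem 1.1 and \S7.5]{bachmann} for stacks which are Nisnevich locally quotients by constant groups.
For the remaining tame DM-stacks he obtains it conditionally on his \emph{Adams hypothesis}.
Theorem \ref{thm:intro} is unconditional.

Our main purpose, however, is to simplify the proof.
The argument of \cite{bachmann} computes all fixed point functors on both sides and compares them.
It rests on the motivic Adams isomorphism of Gepner--Heller \cite{GH}.
It also develops orbit stacks, generation by gerbes, ambidexterity for partial adjoints, free normed spectra and a homotopy $t$-structure for stacks.
None of this is needed below, and we never compute a fixed point functor.
Beyond foundations, we quote three standard facts about motivic homotopy theory over \emph{schemes} and one theorem of Dress about Burnside rings; they are stated in \S\ref{subsec:inputs}.

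\subsection{Related results}
The theorem is the combination of two statements.
Let $G$ be a finite \'etale group scheme of invertible order over an affine scheme $B$, let $\rho$ be its regular representation, and let $\scr S$ be quasi-affine over $B \sslash G$.
\begin{enumerate}
\item[(A)] The functor $\SH(\scr S) \to \Spc^\fet(\scr S)[T^{-\rho}]$ is an equivalence (Theorem \ref{thm:A}).
\item[(B)] The object $T^\rho$ is invertible in $\Spc^\fet(\scr S)[T^{-1}]$ (Theorem \ref{thm:B}).
\end{enumerate}
It follows that $\SH(\scr S)$ is generated by the objects $T^{-n} \wedge \Sigma^\infty_+ X$.
In \cite{bachmann} this has to be proved first.

\subsection{Sketch of the proof}
For (A), we filter the free space with transfers on $T^{n\rho} \wedge X_+$ by the degree of the finite \'etale cover.
The first layer is $T^{n\rho} \wedge X_+$.
The higher layers are Thom spaces, and the map from $n$ to $n+1$ multiplies by an Euler class which is locally nilpotent.
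So they disappear stably.

For (B), note that an object is inverted along with $T$ if it is a tensor factor of a power of $T$.
This is an unstable relation, to which we can apply norms.
If $H \subset G$ is normal and $T^{\rho_H}$ divides a power of $T$, then the norm from $H$ to $G$ shows that $T^{\rho_G}$ divides a power of $T^{\rho_{G/H}}$.
Thus the groups satisfying (B) are closed under extensions.
By the same argument (B) descends along finite \'etale covers of $B$, which is why non-constant groups cause no difficulty.

We are left with a constant simple group, over a base containing enough roots of unity.
A formal argument reduces the invertibility of $T^V$ to finding a unit in the cohomotopy of $V \setminus 0$ which is, in a suitable sense, a transfer.
For $G = \mu_\ell$ the cover $x \mapsto x^\ell$ provides one.
For $G$ non-abelian one is already present in the Burnside ring.

\subsection{Organization}
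In \S\ref{sec:prelim} we fix definitions and collect formal properties.
In \S\ref{sec:norms} we construct the norm along a single finite \'etale map; no coherence between different norms is needed.
We prove (A) in \S\ref{sec:A} and (B) in \S\ref{sec:B}, and we globalize in \S\ref{sec:DM}.

\subsection{Acknowledgements}
The statement of the theorem, its reduction to (A) and (B), and the plan of proving (A) by showing that higher extended powers vanish stably all come from \cite{bachmann}.
There the vanishing is deduced from a stable splitting and a connectivity estimate.
Our filtration is the analog of the classical filtration of a free $E_\infty$-space by cardinality.
The norms are those of Bachmann--Hoyois \cite{BH}, extended to stacks in \cite[\S3]{bachmann}.
Versions of the results of \S\S\ref{sec:prelim}--\ref{sec:norms} preceding Corollary \ref{cor:norm} can be found in these two papers; we give proofs so as not to depend on \cite{bachmann}.

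In topology, representation spheres in spectral Mackey functors are dualizable, being built from orbits, and their invertibility then follows by isotropy separation; compare \cite[Appendix A]{CMNN} and \cite{campion}.
Lemma \ref{lemm:criterion} is a variant of this argument which does not presuppose dualizability.
The pairing in Proposition \ref{prop:cyclic} imitates Atiyah duality for a circle with a rotation action.
The reduction to fields in Lemma \ref{lemm:nil} is a standard device; see for example \cite[\S2]{bachmann-char}.

\section{Preliminaries} \label{sec:prelim}
\subsection{Stacks}
Stacks and schemes are quasi-compact and quasi-separated, and stacks are algebraic.
We write $\Sm_{\scr S}$ for the category of smooth \emph{quasi-affine} $\scr S$-stacks, which is the site used in \cite{bachmann}.
A \emph{Nisnevich cover} is a quasi-affine \'etale map $X' \to X$ along which every residual gerbe of $X$ lifts \cite[Definition 2.5]{HK}.

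Call a noetherian stack \emph{punctual} if it is reduced and has exactly one point.
A map from a punctual stack to a noetherian stack $X$ factors through a residual gerbe.
Hence a quasi-affine \'etale map $X' \to X$ is a Nisnevich cover if and only if all maps from punctual stacks to $X$ lift to $X'$.
A stack finite \'etale over a punctual one is a finite disjoint union of punctual stacks.

\begin{definition}
A stack $\scr S$ is \emph{basic} if it admits a quasi-affine map to $B \sslash G$, where $B$ is an affine scheme and $G$ is a finite \'etale group scheme over $B$ of order invertible on $B$.
\end{definition}
Given such a map, let $\pi: \tilde{\scr S} \to \scr S$ be the corresponding $G$-torsor.
Then $\tilde{\scr S}$ is a quasi-affine scheme.
We put $\rho = \rho_G = \pi_* \scr O$.
It contains $\scr O$ as a direct summand.

\subsection{Motivic spaces and transfers}
Let $\Cor_{\scr S}$ be the $(2,1)$-category of spans $Y \leftarrow Z \to X$ in $\Sm_{\scr S}$ with $Z \to Y$ finite \'etale.
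It is semiadditive, and symmetric monoidal under $\times_{\scr S}$.
The spans with $Z \to Y$ a clopen immersion form the category $\Sm_{\scr S+}$ of pointed objects of the form $X_+$, and $\PSh_\Sigma(\Sm_{\scr S+}) \wequi \PSh_\Sigma(\Sm_{\scr S})_*$ \cite[Lemma 2.1]{BH}.
The inclusion extends to an adjunction \[ F: \PSh_\Sigma(\Sm_{\scr S})_* \rightleftarrows \PSh_\Sigma(\Cor_{\scr S}): U, \] in which $F$ is symmetric monoidal and $U$ preserves sifted colimits.
We put $Q = UF$ and $[X] = F(X_+)$, and we write $T^V$ also for $F(T^V)$.
Thus $Q(X_+)(Y)$ is the groupoid of spans from $Y$ to $X$.

The \emph{generating motivic equivalences} are the vector bundle torsors $X' \to X$, and the maps $|\check C(X'/X)| \to X$ from the realized \v Cech nerves of Nisnevich covers.
Localizing at these maps, respectively their images under $F((-)_+)$, yields the presentably symmetric monoidal categories $\Spc(\scr S)$ and $\Spc^\fet(\scr S)$.
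We use the following standard facts.
\begin{enumerate}
\item[(P1)] A functor on $\PSh_\Sigma(\Cor_{\scr S})$ which preserves sifted colimits and inverts the generating motivic equivalences inverts all motivic equivalences.
This follows from \cite[Lemma 2.10]{BH}, because the generators are stable under $(-) \amalg \id_X$.
\item[(P2)] The categories $\Spc(\scr S)_*$ and $\Spc^\fet(\scr S)$ are compactly generated by the representable objects, since Nisnevich descent is an excision condition \cite[Proposition 2.9 and the discussion after it]{HK}.
In particular their compact objects are closed under tensor products.
\item[(P3)] If $\scr S$ is noetherian, then $\PSh_\Sigma(\Sm_{\scr S})$ is the category of all presheaves on the connected objects of $\Sm_{\scr S}$.
Colimits and smash products are computed sectionwise on connected objects.
\end{enumerate}

\subsection{Stabilization}
Let $\scr M$ be $\Spc(\scr S)_*$ or $\Spc^\fet(\scr S)$, and let $L = T^V$.
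Then $L$ is compact, and the cyclic permutation of $L^{\otimes 3}$ is homotopic to the identity, being given by a product of elementary matrices.
So $\scr M[L^{-1}]$ is the colimit of $\scr M \xrightarrow{L} \scr M \xrightarrow{L} \cdots$ in presentable categories \cite[Corollary 2.22]{robalo}.
This has two consequences.
\begin{enumerate}
\item[(S1)] $\scr M[L^{-1}]$ is the category of $\Omega_L$-spectra.
The spectrification of a prespectrum $(E_n, L \otimes E_n \to E_{n+1})$ has $n$-th term $\colim_k \Omega_L^k E_{n+k}$ \cite[\S3]{hoyois-cdh}.
In particular it vanishes if for every $n$ some iterated structure map $L^{\otimes k} \otimes E_n \to E_{n+k}$ is null.
\item[(S2)] The category of compact objects of $\scr M[L^{-1}]$ is the colimit of $\scr M^\omega \xrightarrow{L} \scr M^\omega \xrightarrow{L} \cdots$ in $\infty$-categories \cite[Lemma 7.3.5.10]{HA}.
Invertible objects are compact.
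So if $E \in \scr M^\omega$ becomes invertible in $\scr M[L^{-1}]$, then $E \otimes E' \wequi L^{\otimes n}$ in $\scr M$ for some $E'$ and $n$.
\end{enumerate}

Let $\Sph$ denote the set of all $T^V$.
All we need to know about $\SH(-)$ is how it is constructed: it is a Nisnevich sheaf of symmetric monoidal categories, whose restriction to basic stacks is $\Spc(-)_*[\Sph^{-1}]$ \cite[\S6]{hoyois}, \cite[\S4]{KR}.
Over a basic stack, inverting $\Sph$ is the same as inverting $T^\rho$.
Indeed, Thom spaces are multiplicative in short exact sequences \cite{hoyois}, and any $V$ is a subbundle of $\pi_*\pi^*V$, hence of a multiple $k\rho$.

From now on we abbreviate \[ \scr C(\scr S) = \Spc^\fet(\scr S)[T^{-1}]. \]
This category is stable, since $T \wequi S^1 \wedge (\Gm, 1)$.
We write $DE$ for the internal mapping object from $E$ to $\1$.

\subsection{Functoriality, descent and continuity}
Base change along any morphism $f$ of stacks, representable or not, induces cocontinuous symmetric monoidal functors $f^*$ on all the above categories.
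They preserve Thom spaces.

\begin{lemma} \label{lemm:formal}
\begin{enumerate}
\item For $f: X \to \scr S$ in $\Sm_{\scr S}$, the functor $f^*: \scr C(\scr S) \to \scr C(X)$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula, with $f_\sharp \1 = [X]$.
Consequently $f^*$ preserves internal mapping objects, and $f_* \1 \wequi D[X]$.
\item $\scr C(-)$ is a Nisnevich sheaf.
\item Every basic stack $\scr S$ is a cofiltered limit of noetherian basic stacks $\scr S_i$, compatibly with $\rho$, in such a way that $\Spc(\scr S)_* \wequi \colim_i \Spc(\scr S_i)_*$ and $\Spc^\fet(\scr S) \wequi \colim_i \Spc^\fet(\scr S_i)$ as presentably symmetric monoidal categories.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $Y \in \Sm_X$ and $Y' \in \Sm_{\scr S}$, a span from $Y$ to $Y'$ over $\scr S$ is the same as a span from $Y$ to $f^*Y'$ over $X$.
This gives the adjunction and both formulas on $\Cor$, and hence on $\PSh_\Sigma(\Cor)$.
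Both adjoints preserve colimits and generating motivic equivalences, so they pass to $\Spc^\fet$.
By the projection formula we have an adjunction of $\Spc^\fet(\scr S)$-modules, which therefore survives inverting $T$.

(2) Clearly $\scr C$ turns finite disjoint unions into products.
Let $u: X \to \scr S$ be a Nisnevich cover with \v Cech nerve $u_\bullet: X_\bullet \to \scr S$.
For $E \in \scr C(\scr S)$ we have $E \wequi |[X_\bullet]| \otimes E \wequi |u_{\bullet\sharp} u_\bullet^* E|$, so $u^*$ is conservative.
It also preserves colimits and has a left adjoint compatible with base change.
These are the hypotheses of the descent criterion \cite[Corollary 4.7.5.3]{HA}.

(3) We may take $B$ of finite type over $\Z$, since $G$ descends to such a base.
The scheme $\tilde{\scr S}$ is an invariant quasi-compact open in the spectrum of $\scr O(\tilde{\scr S})$, and this ring is the filtered union of its finitely generated $G$-stable $\scr O(B)$-subalgebras.
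Descending the open subset produces the $\scr S_i$, with affine transition maps.
By finite presentation, $\Sm_{\scr S}$ and $\Cor_{\scr S}$ are the filtered colimits of the $\Sm_{\scr S_i}$ and $\Cor_{\scr S_i}$, and every Nisnevich square or vector bundle torsor comes from a finite stage.
Thus in each case the two sides have the same universal property.
\end{proof}

\section{Norms} \label{sec:norms}
Throughout this section $\scr S$ is a noetherian basic stack.

\subsection{Weil restriction}
Let $p: Z \to Y$ be a finite \'etale map in $\Sm_{\scr S}$.
For $X \in \Sm_Z$, the Weil restriction $R_p X$ classifies $Z$-maps $Y' \times_Y Z \to X$, for $Y'$ a stack over $Y$.
\'Etale locally on $Y$, the map $p$ is a fold map and $R_p$ is a finite product.
By descent, $R_p$ is a functor $\Sm_Z \to \Sm_Y$ preserving \'etale maps, finite \'etale maps, clopen immersions and vector bundle torsors.
It also preserves products and pullbacks along smooth maps.
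For a vector bundle $V$ we have $R_p V = p_* V$.

\begin{lemma} \label{lemm:weil}
The functor $R_p$ preserves Nisnevich covers and their \v Cech nerves.
\end{lemma}
\begin{proof}
Let $X' \to X$ be a Nisnevich cover and $P$ a punctual stack.
A map $P \to R_p X$ corresponds to a map $P \times_Y Z \to X$.
Its source is a disjoint union of punctual stacks, so it lifts to $X'$.
The claim about nerves holds because $R_p$ preserves the relevant pullbacks.
\end{proof}

Let $V$ be a vector bundle on $Z$, and put $W = p_* V \in \Sm_{\scr S}$.
A section of $W$ over a connected $Y' \in \Sm_{\scr S}$ consists of a map $Y' \to Y$ and a section $v$ of $V$ over $Y' \times_Y Z$.
Let $W^\circ \subset W$ be the subpresheaf on which $v$ is nowhere zero on at least one connected component of $Y' \times_Y Z$.
Each component surjects onto $Y'$, so this is indeed a subpresheaf, and $W^\circ \subset W \setminus 0$.

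\begin{lemma} \label{lemm:thom}
The inclusion $W^\circ \to W \setminus 0$ is a motivic equivalence.
\end{lemma}
\begin{proof}
Write $R_p(V \amalg (V \setminus 0)) = W \amalg W'$, where $W$ is the restriction of the first summand.
The natural map $W' \to W$ is \'etale, and on connected objects its image is $W^\circ$.
So it suffices to show that $W' \to W \setminus 0$ is a Nisnevich cover.
A map from a punctual stack $P$ to $W \setminus 0$ gives a non-zero section of $V$ over $P \times_Y Z$.
The components of $P \times_Y Z$ are punctual, so the section is nowhere zero on one of them.
Sending this component to $V \setminus 0$ and the others to $V$ defines a lift to $W'$.
\end{proof}

\begin{lemma} \label{lemm:U}
The functor $U$ preserves motivic equivalences.
\end{lemma}
\begin{proof}
By (P1) it suffices to show that $Q(a_+)$ is a motivic equivalence for every generating equivalence $a$, say with target $X$.
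Colimits of presheaves are universal, so we may check this after base change along each map $Y \to Q(X_+)$ with $Y \in \Sm_{\scr S}$.
Such a map is a span $Y \xleftarrow{p} Z \to X$.
For $X' \to X$ smooth we have \[ Y \times_{Q(X_+)} Q(X'_+) \wequi R_p(Z \times_X X'). \]
Since $Q$ preserves geometric realizations, the base change of $Q(a_+)$ is either a vector bundle torsor over $Y$ or, by Lemma \ref{lemm:weil}, the realized nerve of a Nisnevich cover of $Y$.
\end{proof}

\subsection{Norms for spaces with transfers}
\begin{proposition} \label{prop:norm}
Let $p: Z \to \scr S$ be finite \'etale.
There is a symmetric monoidal functor $p_\otimes: \Spc^\fet(Z) \to \Spc^\fet(\scr S)$ such that $p_\otimes T^V \wequi T^{p_* V}$ for every vector bundle $V$ on $Z$.
\end{proposition}
\begin{proof}
The functor $R_p$ induces compatible symmetric monoidal functors $\Sm_{Z+} \to \Sm_{\scr S+}$ and $\Cor_Z \to \Cor_{\scr S}$.
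Extend them by sifted colimits to symmetric monoidal functors \cite[Proposition 4.8.1.10]{HA} \[ N: \PSh_\Sigma(\Sm_Z)_* \to \PSh_\Sigma(\Sm_{\scr S})_* \quad\text{and}\quad p_\otimes: \PSh_\Sigma(\Cor_Z) \to \PSh_\Sigma(\Cor_{\scr S}). \]
Then $p_\otimes F \wequi FN$.
By Lemma \ref{lemm:weil} and the remarks before it, $p_\otimes$ preserves generating motivic equivalences.
By (P1) it descends to $\Spc^\fet$.

Let $Y \in \Sm_{\scr S}$ be connected, and let $Z_1, \dots, Z_r$ be the components of $Y \times_{\scr S} Z$.
Then \[ (NE)(Y) \wequi E(Z_1) \wedge \dots \wedge E(Z_r), \] naturally in $E$: this holds on $\Sm_{Z+}$, and both sides preserve sifted colimits.
Put $W = p_* V$.
The formula shows that $W_+ = N(V_+) \to N(T^V)$ is, on sections over $Y$, the map of pointed sets collapsing $W^\circ(Y)$.
So $N(T^V) \wequi W/W^\circ$, and we conclude by Lemma \ref{lemm:thom}.
\end{proof}

\begin{corollary} \label{cor:norm}
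Let $p: Z \to \scr S$ be finite \'etale and $V$ a vector bundle on $Z$.
If $T^V$ is invertible in $\scr C(Z)$ and $T^{p_* \scr O}$ is invertible in $\scr C(\scr S)$, then $T^{p_* V}$ is invertible in $\scr C(\scr S)$.
\end{corollary}
\begin{proof}
By (S2) we have $T^V \otimes E \wequi T^{\otimes n}$ in $\Spc^\fet(Z)$ for some $E$ and $n$.
Hence $T^{p_* V} \otimes p_\otimes E \wequi (T^{p_* \scr O})^{\otimes n}$.
A tensor factor of an invertible object is invertible.
\end{proof}

\section{Motivic spectra with transfers} \label{sec:A}
\subsection{The free space with transfers on a quotient}
\begin{lemma} \label{lemm:quotient}
Let $\scr S$ be noetherian, $X' \subset X$ an open immersion in $\Sm_{\scr S}$, and $Y \in \Sm_{\scr S}$ connected.
Then $Q(X/X')(Y)$ is the groupoid of those spans $Y \leftarrow Z \to X$ in which no connected component of $Z$ maps into $X'$.
The map $Q(X_+)(Y) \to Q(X/X')(Y)$ discards the components mapping into $X'$.
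\end{lemma}
\begin{proof}
Evaluation at $Y$ is a functor from $\PSh_\Sigma(\Cor_{\scr S})$ to $E_\infty$-monoids.
It preserves sifted colimits and finite products, hence all colimits by semiadditivity.
Decomposing $Z$ into components shows that $[X](Y)$ is the free $E_\infty$-monoid on the groupoid $K$ of spans with $Z$ connected.
Write $K = K' \amalg K''$, where $K'$ consists of the spans mapping into $X'$.
Then $[X'](Y)$ is free on $K'$, and so the cofiber is free on $K''$.
\end{proof}

\subsection{Filtration by degree}
\begin{theorem} \label{thm:A}
For every basic stack $\scr S$, the functor $\alpha: \SH(\scr S) \to \Spc^\fet(\scr S)[T^{-\rho}]$ induced by $F$ is an equivalence.
\end{theorem}
\begin{proof}
By Lemma \ref{lemm:formal}(3) we may assume that $\scr S$ is noetherian.

\emph{Reduction to prespectra.}
The functor $\alpha$ sends the compact generators $T^{-n\rho} \wedge \Sigma^\infty_+ X$ to compact generators.
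Hence its right adjoint $\beta$ is conservative and preserves colimits, and it suffices to show that the unit $\id \to \beta\alpha$ is an equivalence on these objects.
The unit is compatible with tensoring by invertible objects, so we need only treat $\Sigma^\infty_+ X$ for $X \in \Sm_{\scr S}$.

This object is the spectrification of the $T^\rho$-prespectrum of pointed presheaves \[ E_n = T^{n\rho} \wedge X_+ = (n\rho \times X)/((n\rho \setminus 0) \times X). \]
On $\Omega$-spectra, $\beta$ is given by applying $U$ levelwise.
As $U$ commutes with $\Omega_{T^\rho}$ and with filtered colimits, it commutes with spectrification by (S1).
It commutes with motivic localization by Lemma \ref{lemm:U}.
Hence the unit is obtained from the map of prespectra $E_n \to Q_n := Q(E_n)$ by localizing and spectrifying.
We have to show that this map is a stable equivalence.

\emph{The filtration.}
Let $M_n = Q((n\rho \times X)_+)$.
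Its sections over a connected $Y$ are the triples \[ (p: Z \to Y \text{ finite \'etale},\quad f: Z \to X,\quad v \in \Gamma(Z, n\rho)). \]
Thus $M_n = \coprod_{m \ge 0} M_n^m$, according to the degree of $p$.
Let $M_n^{m\circ} \subset M_n^m$ be the subpresheaf on which $v$ is nowhere zero on some component of $Z$.
By Lemma \ref{lemm:quotient}, $Q_n(Y)$ is the groupoid of triples in which $v$ has a zero on every component, and $M_n \to Q_n$ discards the other components.
By naturality, the structure map $T^\rho \wedge Q_n \to Q_{n+1}$ is covered by the maps
\begin{equation} \label{eq:structure}
\rho \times M_n^m \to M_{n+1}^m, \qquad (w, (p, f, v)) \mapsto (p, f, (p^* w, v)).
\end{equation}
Let $Q_n^{\le m} \subset Q_n$ be the image of $\coprod_{d \le m} M_n^d$.
By \eqref{eq:structure} these subpresheaves form an exhaustive filtration by sub-prespectra, and the unit identifies $E_n$ with $Q_n^{\le 1}$.
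So it suffices to prove that $Q^{\le m}/Q^{\le m-1}$ is stably trivial for each $m \ge 2$.

\emph{The layers.}
Fix $m \ge 2$ and put $P_n = M_n^m/M_n^{m\circ}$.
The maps \eqref{eq:structure} carry $(\rho \setminus 0) \times M_n^m$ and $\rho \times M_n^{m\circ}$ into $M_{n+1}^{m\circ}$, so they make $P$ a prespectrum.
By the above description of sections, the natural maps \[ P_n \to Q_n^{\le m}/Q_n^{\le m-1} \] are equivalences.
They commute with the structure maps.
Indeed they do so after restriction along the collapse map $(\rho \times M_n^m)_+ \to T^\rho \wedge P_n$.
This suffices, because the base point of the target is sectionwise a contractible component, so that null-homotopies are unique.

The presheaves $M_n^m$ and $M_n^{m\circ}$ and the maps \eqref{eq:structure} all lie over $M_0^m$.
Write $M_0^m$ as a colimit of representable presheaves $Y$.
By universality of colimits, $P$ is the colimit of the prespectra $P^Y$ with \[ P^Y_n = (Y \times_{M_0^m} M_n^m)/(Y \times_{M_0^m} M_n^{m\circ}). \]
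It remains to show that each $P^Y$ is stably trivial.

\emph{The Euler class.}
Let $p: Z \to Y$ be the cover of degree $m$ determined by $Y \to M_0^m$, and put $\scr E = p_* \scr O$.
Then $P^Y_n = W/W^\circ$ for $W = p_* p^*(n\rho) = \scr E \otimes n\rho$.
By Lemma \ref{lemm:thom} we may replace it by the Thom space of this bundle over $Y$.
By \eqref{eq:structure}, the $k$-fold structure map is then obtained by smashing over $Y$ with the map \[ \iota_k: T^{k\rho} \to T^{\scr E \otimes k\rho} \] induced by the unit $\scr O \subset \scr E$.
By (S1) it is enough to show that some $\iota_k$ is null in $\Spc(Y)_*$.

Let $\pi: \tilde Y \to Y$ be the $G$-torsor.
Since $\tilde Y$ is quasi-affine, $\pi^* \scr E$ is generated by global sections $s_1, \dots, s_k$.
As $\scr E \otimes \rho \wequi \pi_*\pi^* \scr E$, they define a section $s$ of $\scr E \otimes k\rho$.
Its image in $(\scr E/\scr O) \otimes k\rho$ is nowhere zero, because $\scr E/\scr O$ has rank $m - 1 > 0$.
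Therefore the map \[ k\rho \times \A^1 \to \scr E \otimes k\rho, \qquad (w, t) \mapsto 1 \otimes w + ts \] vanishes only where $w = 0$ and $t = 0$.
It induces an $\A^1$-homotopy from $\iota_k$, at $t = 0$, to the constant map, at $t = 1$.
\end{proof}

\section{Inverting the representation spheres} \label{sec:B}
\subsection{Classical input} \label{subsec:inputs}
We write $\End$ for endomorphism rings in homotopy categories.
We shall use the following results.
\begin{enumerate}
\item[(I1)] For a scheme $X$ of finite Krull dimension, the pullbacks from $\SH(X)$ to the residue fields of $X$ are jointly conservative \cite[Proposition B.3]{BH}.
\item[(I2)] For a field $k$, the ring $\End(\1)$ of $\SH(k)$ is naturally isomorphic to $\GW(k)$ \cite[Corollary 6.43]{morel}; see also \cite[\S10]{BH}.
If $k$ is algebraically closed, this is $\Z$.
If $k$ is not formally real, its elements of rank zero are nilpotent \cite[\S III.3]{MH}.
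\item[(I3)] In Voevodsky's category of effective motives over a perfect field, the coordinate $t \in \scr O^\times(\Gm)$ identifies the reduced motive of $(\Gm, 1)$ with the sheaf $\scr O^\times$, on which transfers act by norms \cite[Example 2.4, Theorem 4.1]{MVW}.
\item[(I4)] If $G$ is a perfect finite group, then its Burnside ring $A(G)$ contains an idempotent whose mark is $1$ at $G$ and $0$ at every proper subgroup \cite{dress}.
Here the mark of a $G$-set at $H$ is its number of $H$-fixed points.
\end{enumerate}

From now until the end of \S\ref{subsec:nonabelian} we fix an integer $n \ge 3$ and put \[ B_n = \Spec \Z[1/n, \zeta_n]. \]

\begin{lemma} \label{lemm:nil}
Let $X$ be a quasi-affine scheme of finite type over $B_n$.
If an endomorphism $x$ of $\1 \in \scr C(X)$ vanishes at all geometric points of $X$, then it is nilpotent.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:A} for the trivial group, $\scr C \wequi \SH$ on quasi-affine schemes.
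Each residue field of $X$ contains a primitive $n$-th root of unity, so is not formally real.
By (I2), $x$ is nilpotent over each residue field.
By (I1) the telescope $\1[x^{-1}]$ vanishes, and since $\1$ is compact, $x$ is nilpotent.
\end{proof}

\subsection{A criterion for invertibility}
Let $V$ be a vector bundle on a stack $\scr S$, and let $g: Y = V \setminus 0 \to \scr S$ be the projection.
Let $\scr I \subset \scr C(\scr S)$ be the localizing tensor ideal generated by $[Y]$.
The object $D[Y] \wequi g_* \1$ is a commutative ring, and homotopy classes of maps $\1 \to D[Y]$ form the ring $\End(\1_Y)$.

\begin{lemma} \label{lemm:criterion}
Suppose that
\begin{enumerate}
\item[(a)] $g^* T^V$ is invertible in $\scr C(Y)$, and
\item[(b)] some unit $u \in \End(\1_Y)$, viewed as a map $\1 \to D[Y]$, factors through an object of $\scr I$.
\end{enumerate}
Then $T^V$ is invertible in $\scr C(\scr S)$.
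\end{lemma}
\begin{proof}
Let $\Phi: \scr C(\scr S) \to \scr C(\scr S)/\scr I$ be the quotient functor, which is symmetric monoidal with kernel $\scr I$.
By (b), a unit of the ring $\Phi D[Y]$ is zero, so $\Phi D[Y] = 0$.
The cofiber sequence \[ [Y] \to \1 \xrightarrow{a} T^V \] now shows that $\Phi$ inverts both $a$ and $Da$.
Let $\epsilon: T^V \otimes DT^V \to \1$ be the evaluation map and $K$ its cofiber.
Since $\epsilon \circ (a \otimes \id) = Da$, we get $K \in \scr I$.

On the other hand $g^* K = 0$, by (a) and Lemma \ref{lemm:formal}(1).
So $K$ is right orthogonal to all the objects $[Y] \otimes E \wequi g_\sharp g^* E$, and hence to $\scr I$.
Thus $K = 0$.
\end{proof}

\subsection{Groups of prime order}
Below we describe objects of $\Sm_{B_n \sslash G}$ as $B_n$-schemes with $G$-action.

\begin{proposition} \label{prop:cyclic}
If $G$ has prime order $\ell$ dividing $n$, then $T^\rho$ is invertible in $\scr C(B_n \sslash G)$.
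\end{proposition}
\begin{proof}
The representation $\rho$ is a sum of characters, so it suffices to invert $T^V$ for a non-trivial character $V$.
Use $V$ to identify $G$ with $\mu_\ell$.
Then $Y = V \setminus 0$ is $\A^1 \setminus 0$ with the scaling action.
This action is free, so as a stack $Y$ is an affine scheme of finite type over $B_n$.
The line bundle $g^* V$ is trivial, which gives condition (a) of Lemma \ref{lemm:criterion}.

We verify (b).
Let $\Gm$ carry the trivial action, and split $[\Gm] = \1 \oplus \G$ using the point $1$.
The object $\G \wequi \Sigma^{-1} T$ is invertible.
Consider the equivariant maps \[ q: Y \to \Gm,\ x \mapsto x^\ell \qquad\text{and}\qquad d: Y \times Y \to \Gm,\ (x, y) \mapsto x/y. \]
The first is finite \'etale, so the span $\Gm \xleftarrow{q} Y = Y$ defines a map $[\Gm] \to [Y]$.
We obtain \[ \tau: \G \to [\Gm] \to [Y] \qquad\text{and}\qquad \delta: [Y] \otimes [Y] \xrightarrow{d} [\Gm] \to \G. \]
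The composite $\delta \circ (\tau \otimes \id): \G \otimes [Y] \to \G$ corresponds to an element $u \in \End(g^* \G) = \End(\1_Y)$.
As a map to $D[Y]$, it is the composite \[ \1 \xrightarrow{\tau} \G^{-1} \otimes [Y] \to D[Y], \] where the second map is adjoint to $\delta$.
The middle object lies in $\scr I$.
It remains to show that $u$ is a unit.
By Lemma \ref{lemm:nil} applied to $u - 1$, it suffices to show that $u = 1$ at every geometric point of $Y$.

Such a point is given by an algebraically closed field $k$ over $B_n$ and some $y \in k^\times$.
There $u$ is the endomorphism of the summand $\G$ of $[\Gm] \in \scr C(k)$ induced by the span \[ \Gm \xleftarrow{x \mapsto x^\ell} \Gm \xrightarrow{x \mapsto x/y} \Gm. \]
By Theorem \ref{thm:A} and (I2), it is an integer.
Sending a span to its associated finite correspondence induces an exact symmetric monoidal functor $\scr C(k) \to \DM(k)$, so we may compute this integer in motives.
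By (I3), the composite of our span with the projection to $\G \wequi \scr O^\times$ is classified by the unit \[ \mathrm{Nm}_{k[x^{\pm 1}]/k[t^{\pm 1}]}(x/y) = (-1)^{\ell - 1} y^{-\ell} \cdot t, \qquad t = x^\ell. \]
The constant factor classifies a map which factors through the motive of the point, and so vanishes on $\G$.
The factor $t$ classifies the projection to $\G$.
Thus $u = 1$.
\end{proof}

\subsection{Non-abelian simple groups} \label{subsec:nonabelian}
\begin{proposition} \label{prop:simple}
Let $G$ be a non-abelian simple group of order dividing $n$.
Suppose that $T^{\rho_H}$ is invertible in $\scr C(B_n \sslash H)$ for all proper subgroups $H$.
Then $T^{\rho_G}$ is invertible in $\scr C(B_n \sslash G)$.
\end{proposition}
\begin{proof}
Write $\rho_G = \scr O \oplus V$.
We apply Lemma \ref{lemm:criterion} to $V$.
Let $Y_0 \subset Y = V \setminus 0$ be the open locus on which $G$ acts freely.
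As a stack, $Y_0$ is a quasi-affine scheme of finite type over $B_n$.
We claim that
\begin{equation} \label{eq:cover}
Y_0 \amalg \coprod_{H \subsetneq G} G/H \times Y \to Y
\end{equation}
is a Nisnevich cover.
Let $y$ be a point of the $G$-scheme $Y$, with set-theoretic stabilizer $H$.
The corresponding residual gerbe is $\Spec k(y) \sslash H$.
If $H \ne G$, it lifts to $G/H \times Y$.
If $H = G$, then the kernel of the action on $k(y)$ is normal in $G$.
It is not all of $G$, because the fibers of $V$ have no non-zero invariant vectors.
So it is trivial, and $y \in Y_0$.
This proves the claim.

Over the scheme $Y_0$ the bundle $V$ is Zariski locally trivial.
Over $G/H \times Y$ it is pulled back from a summand of $\rho_G|_H = [G:H]\rho_H$ on $B_n \sslash H$.
So $T^V$ is invertible on the cover \eqref{eq:cover}, and condition (a) follows by descent (Lemma \ref{lemm:formal}(2)).

Sending a finite $G$-set $S$ to the span $* \leftarrow S \to *$ defines a ring homomorphism $A(G) \to \End(\1_{B_n \sslash G})$, compatible with restriction to subgroups.
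Let $e$ denote the idempotent of (I4), as well as its image.
Since marks detect elements of Burnside rings, $e$ restricts to zero in $A(H)$ for every proper subgroup $H$.
Hence $e$ vanishes over each $G/H \times Y$.
Taking $H = 1$, it also vanishes at all geometric points.
Being idempotent, it vanishes over $Y_0$ by Lemma \ref{lemm:nil}.
So the summand of $\1_Y$ cut out by $e$ is zero on the cover \eqref{eq:cover}, and therefore $g^* e = 0$.

Since $e$ has mark $1$ at $G$, the element $1 - e$ is an integral combination of orbits $G/H$ with $H \ne G$.
So the endomorphism $1 - e$ of $\1$ factors through $\bigoplus_{H \ne G} [G/H]$.
For $H \ne G$, the indicator function of $H$ projects to a nowhere zero $H$-invariant section of $V$, that is, to a map $G/H \to Y$.
Thus $[G/H]$ is a retract of $[G/H] \otimes [Y]$, and lies in $\scr I$.
The composite \[ \1 \xrightarrow{1 - e} \1 \to g_* \1 \] therefore factors through $\scr I$.
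It corresponds to $g^*(1 - e) = 1 \in \End(\1_Y)$, which proves (b).
\end{proof}

\subsection{The general case}
\begin{theorem} \label{thm:B}
For every basic stack $\scr S$, the object $T^\rho$ is invertible in $\scr C(\scr S)$.
\end{theorem}
\begin{proof}
First let $\scr S = B_n \sslash G$, where $n \ge 3$ and $G$ is a constant group of order dividing $n$.
We use induction on $|G|$.
The trivial group is clear, and simple groups are covered by Propositions \ref{prop:cyclic} and \ref{prop:simple}.
Otherwise choose a normal subgroup $1 \ne H \ne G$, and consider the finite \'etale map $p: B_n \sslash H \to B_n \sslash G$.
We have $p_* \rho_H = \rho_G$, and $p_* \scr O$ is the pullback of $\rho_{G/H}$ along $B_n \sslash G \to B_n \sslash (G/H)$.
By induction $T^{\rho_H}$ and $T^{p_* \scr O}$ are invertible.
Hence so is $T^{\rho_G}$, by Corollary \ref{cor:norm}.

Now let $\scr S$ be arbitrary.
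Pullback preserves invertible objects, so we may assume that $\scr S = B \sslash G$, with $B$ affine, noetherian and connected, and $G \ne 1$.
Put $n = |G|^2$.
Choose a finite \'etale surjection $B' \to B$ such that $G$ is constant over $B'$ and $B'$ maps to $B_n$.
By the first paragraph, $T^\rho$ is invertible over $B' \sslash G$.
Consider $p: B' \sslash G \to B \sslash G$.
The bundle $p_* \scr O$ comes from the faithful projective $\scr O(B)$-module $\scr O(B')$.
So it is a summand of a trivial bundle, and it has $\scr O$ as a summand.
By the first property $T^{p_* \scr O}$ is invertible, whence so is $T^{p_* \rho}$ by Corollary \ref{cor:norm}.
By the second, $\rho$ is a summand of $p_* \rho \wequi \rho \otimes p_* \scr O$.
So $T^\rho$ is invertible.
\end{proof}

\section{DM-stacks} \label{sec:DM}
\subsection{Local structure}
As in \cite{bachmann}, a \emph{tame DM-stack} has finite unramified diagonal and geometric stabilizers of order prime to the characteristic.
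The following is well known; we recall the argument.

\begin{lemma} \label{lemm:local}
The following stacks admit Nisnevich covers by basic stacks:
\begin{enumerate}
\item $X \sslash G$, where $X$ is a scheme and $G$ is a finite group of order invertible on $X$;
\item every tame DM-stack $\scr S$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a basic Nisnevich neighborhood of each point, since finitely many of these will cover \cite[Corollary 2.7]{HK}.

(1) Let $x \in X$ have set-theoretic stabilizer $H$.
Intersecting the $H$-translates of an affine neighborhood of $x$ gives an $H$-stable quasi-affine neighborhood $W$.
Then $W \sslash H \to X \sslash G$ is as required.

(2) Let $M$ be the coarse space of $\scr S$ \cite[\S6]{rydh}, let $m \in M$, and let $H$ be the geometric stabilizer at $m$.
We are free to replace $M$ by an affine Nisnevich neighborhood of $m$.
There is an \'etale map $r: M' \to M$ with $m$ in its image such that $\scr S \times_M M'$ is affine over $M' \sslash H$ \cite[Lemma 2.2.3 and its proof]{AV}.
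Over the henselization of $M$ at $m$, the scheme $M'$ has a non-empty finite \'etale component.
So we may assume that $r$ is finite \'etale of degree $d \ge 1$, and that $|H|$ is invertible on $M$.
Let $G = R_r H$, a finite \'etale group scheme of order $|H|^d$.
By adjunction we obtain a map $\scr S \to R_r(M' \sslash H) = M \sslash G$.
\'Etale locally on $M$, it is the finite diagonal $\scr S \to \scr S^{\times_M d}$ followed by a product of affine maps.
Hence it is affine.
\end{proof}

\subsection{The main theorem}
\begin{theorem} \label{thm:main}
Let $\scr S$ admit a Nisnevich cover by basic stacks; for example, let $\scr S$ be as in Lemma \ref{lemm:local}.
Then there is a canonical equivalence of symmetric monoidal $\infty$-categories under $\Spc(\scr S)_*$ \[ \Spc^\fet(\scr S)[T^{-1}] \xrightarrow{\wequi} \SH(\scr S). \]
\end{theorem}
\begin{proof}
The basic stacks $X \in \Sm_{\scr S}$ form a covering sieve of $\scr S$.
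On this sieve we have natural symmetric monoidal functors \[ \Spc^\fet(X)[T^{-1}] \to \Spc^\fet(X)[\Sph^{-1}] \leftarrow \Spc(X)_*[\Sph^{-1}] = \SH(X). \]
The first is an equivalence by Theorem \ref{thm:B}, and the second by Theorem \ref{thm:A}.
Both $\Spc^\fet(-)[T^{-1}]$ and $\SH(-)$ are Nisnevich sheaves, the former by Lemma \ref{lemm:formal}(2).
Taking the limit over the sieve gives the result.
\end{proof}

Over basic stacks, the displayed zigzag is the one defining the comparison functor $\Sigma^\infty_\fet$ of \cite[\S7.5]{bachmann}.
So it is that functor which we have shown to be an equivalence.

\begin{thebibliography}{CMNN24}

\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[Bac21]{bachmann-char}
T.~Bachmann, \emph{Motivic stable homotopy theory is strictly commutative at the characteristic}, arXiv:2111.02320.

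\bibitem[Bac22]{bachmann}
T.~Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[Cam23]{campion}
T.~Campion, \emph{Free duals and a new universal property for stable equivariant homotopy theory}, preprint, 2023.

\bibitem[CMNN24]{CMNN}
D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[Dre69]{dress}
A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem[GH23]{GH}
D.~Gepner and J.~Heller, \emph{The tom Dieck splitting theorem in equivariant motivic homotopy theory}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[GM11]{GM}
B.~Guillou and J.~P.~May, \emph{Models of $G$-spectra as presheaves of spectra}, arXiv:1110.3571.

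\bibitem[Hoy17]{hoyois}
M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017), 197--279.

\bibitem[Hoy20]{hoyois-cdh}
M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. \textbf{25} (2020), 457--482.

\bibitem[HK19]{HK}
M.~Hoyois and A.~Krishna, \emph{Vanishing theorems for the negative $K$-theory of stacks}, Ann. K-Theory \textbf{4} (2019), 439--472; numbering as in arXiv:1705.02295.

\bibitem[KR24]{KR}
A.~A.~Khan and C.~Ravi, \emph{Generalized cohomology theories for algebraic stacks}, Adv. Math. \textbf{458} (2024); arXiv:2106.15001.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[MVW06]{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

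\bibitem[Mor12]{morel}
F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Rob15]{robalo}
M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem[Ryd13]{rydh}
D.~Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\end{thebibliography}

\end{document}
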